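\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,centering]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{terminology}{Terminology}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf A}
\newcommand{\Aff}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\kbar}{{\bar k}}
\newcommand{\Xbar}{\overline X}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\tV}{\widetilde V}
\newcommand{\tU}{\widetilde U}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}

\begin{document}

\title[Strong approximation via quadric cones]
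{Strong approximation for the intersection of two quadrics via quadric cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Wei, Xu and Zhu on strong
approximation for the affine cone over an intersection of two quadrics, with a
closed subset of codimension two removed. An explicit quadratic map reduces the
problem to the cone over a single quadric.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the following question over a number field $k$.

\begin{question}\label{q}
Let $V\subset\PP^n_k$ be an intersection of quadrics. Delete a closed subset of
codimension at least $2$ from the smooth locus of its affine cone. Does the
resulting variety satisfy strong approximation off a given place, at least with
Brauer--Manin obstruction?
\end{question}

The question comes from the fibration method. Harpaz and Wittenberg
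\cite[\S9]{HW}, and then Harpaz, Wei and Wittenberg \cite{HWW}, reduced the
fibration problem for rational points over $\PP^1_k$ to strong approximation
for certain auxiliary varieties. Suppose that the non-split fibers are split by
quadratic extensions and lie over points of total degree $2$, $3$ or $4$. The
auxiliary varieties are then those of Question~\ref{q}, with $V$ cut out by
zero, one or two quadrics respectively.

The case of affine space is due to Cao and Xu \cite{CX} and to Wei
\cite{Wei21}. The case of one quadric is \cite[Lemma 6.4]{HWW}. For two
quadrics, Wei, Xu and Zhu proved the theorem below, and deduced from part (iii)
the fibration theorem in total degree $4$.

\begin{thm}[{\cite[Theorem 1.6]{WXZ}}]\label{thm:main}
Let $v_0$ be a place of $k$ and let $n\ge5$. Let $V\subset\PP^n_k$ be a
geometrically integral, non-conical complete intersection of two quadrics whose
singular locus is finite. Write $\tV\subset\Aff^{n+1}_k$ for its affine cone,
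and put $\tU=\tV^{\sm}\setminus Z$, where $Z\subset\tV$ is closed of
codimension at least $2$.
\begin{enumerate}[label={\upshape(\roman*)}]
\item If $n=5$ and $V^{\sm}(k)\ne\varnothing$, strong approximation with
algebraic Brauer--Manin obstruction off $v_0$ holds for $\tU$.
\item If $n=6$ and $V^{\sm}(k)\ne\varnothing$, strong approximation off $v_0$
holds for $\tU$.
\item If $n\ge7$, strong approximation off $v_0$ holds for $\tU$.
\end{enumerate}
\end{thm}

In \cite{WXZ}, part (i) is stated with the full Brauer group; that version
follows from the one above.

Our aim is a simpler proof of this theorem. The proof in \cite{WXZ}, the only
earlier one we know, starts from the classification of singular del Pezzo
surfaces \cite{CorT}. It passes by induction on the dimension to a class of
singular intersections of two quadrics, and then fibers $\tV$ by cones over
such intersections. Both of these steps use the fibration theorem
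\cite[Corollary 4.7]{HWW} and computations of Brauer groups. We need none of
these tools.

Here is the idea. A smooth rational point lets us write the equations of $\tV$
as
\[
x_0x_1=R_1(x_1,x_2,y),\qquad x_0x_2=R_2(x_1,x_2,y).
\]
For $n\ge6$, strong approximation in the punctured plane moves a given adelic
point into a fiber $(x_1,x_2)=a$ with $a\in k^2$. This fiber is an affine
quadric, which may well fail strong approximation off $v_0$. But its inclusion
in $\tV$ extends to a morphism
\[
\psi_a(u,y)=\bigl(R_1(ua,y)/a_1,\ u^2a,\ uy\bigr)
\]
on the quadric cone obtained by homogenizing its equation. The new divisor
$u=0$ goes to the line through the chosen rational point, so the preimage of
$\tV\setminus\tU$ still has codimension at least $2$. The quadric cone has rank
$n-1\ge5$, and the case of one quadric finishes the proof. For $n=5$ we run the
same argument after descent to a universal torsor, and check one product of
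Hilbert symbols.

The quadric bundle attached to a point of $V$ is classical
\cite[\S3]{CTSSD}, and the same pencil of tangent hyperplanes is used in
\cite{WXZ}. Tangent sections also appear in Zhang's work \cite{Zha} on removing
finite sets from quartic del Pezzo surfaces. The variety $W$ that we use for
$n=5$ comes from the theory of vertical torsors \cite{CTS,Sko96,HW}. What we
add is to approximate the vector $a$, and not only the point $(a_1:a_2)$, so
that the adelic point lifts through $\psi_a$. As in \cite{WXZ}, we quote the
Zariski density of $V(k)$ and, for (iii), the Hasse principle for $V^{\sm}$.
All the statements on strong approximation that we use are proved below,
starting from the affine line.

\begin{terminology}
We write $\A_k$ for the ring of adeles and $\A_k^{v_0}$ for the adeles without
the component at $v_0$. For a $k$-variety $Y$ we put
$\overline Y=Y\times_k\kbar$ and
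$\Br_1(Y)=\ker(\Br Y\to\Br\overline Y)$. \emph{Strong approximation off $v_0$}
means that the closure of $Y(k)$ in $Y(\A_k^{v_0})$ contains the image of
$Y(\A_k)$. For the version \emph{with algebraic Brauer--Manin obstruction},
replace $Y(\A_k)$ by the set $Y(\A_k)^{\Br_1}$ of adelic points orthogonal to
$\Br_1(Y)$. An open subset of a variety is \emph{big} if it is smooth and its
complement has codimension at least $2$. A point is \emph{general} if it lies
in a suitable dense Zariski open subset. The Hilbert symbol at $v$ is denoted
by $(\ ,\ )_v$.
\end{terminology}

\section{Strong approximation for affine spaces and quadric cones}

The lemmas of this section are known, up to a refinement that keeps track of
the direction of a point at $v_0$. We use two standard consequences of the
implicit function theorem, the Lang--Weil estimate and Hensel's lemma.
\begin{enumerate}[label=(F\arabic*)]
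\item\label{F:dense} If $Y'$ is a dense open subset of a smooth geometrically
integral variety $Y$, then $Y'(k_v)$ is dense in $Y(k_v)$ for each $v$, and
$Y'(\A_k)$ has dense image in $Y(\A_k)$.
\item\label{F:open} A smooth surjective morphism with geometrically integral
fibers induces an open map on adelic points \cite[Theorem 4.5]{Con}.
\end{enumerate}

By a \emph{cone} we mean a geometrically integral closed subvariety $C$ of an
affine space, stable under a linear action $(t,x)\mapsto t\cdot x$ of $\Gm$
with positive weights. The weights are $1$ unless we say otherwise. For a big
open subset $U\subset C$, not necessarily stable under $\Gm$, put
\[
\cP(U)=U(\A_k^{v_0})\times C(k_{v_0}).
\]
This space contains $U(\A_k)$ as an open subset. The group $k_{v_0}^*$ acts on
it through the second factor, and we write this action as $t*x$. A point of
$\cP(U)$ is \emph{approximable} if it lies in the closure of the set
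\[
\{t*x:\ t\in k_{v_0}^*,\ x\in U(k)\}.
\]
Its image in $U(\A_k^{v_0})$ then lies in the closure of $U(k)$. The
approximable points form a closed set, stable under $k_{v_0}^*$. If
$\varphi:C'\to C$ is a morphism of cones with
$\varphi(t\cdot x)=t^2\cdot\varphi(x)$ and $\varphi^{-1}(U)$ is big, then
$\varphi$ takes approximable points of $\cP(\varphi^{-1}(U))$ to approximable
points of $\cP(U)$.

The first lemma refines the result of \cite{CX,Wei21}. Its proof is the usual
one, by joining two points with a curve (cf.\ \cite[Lemma 1.8]{HW}). A weighted
version at the archimedean places is \cite[Proposition 2.1]{Wan}.

\begin{lemma}\label{lem:affine}
Let $U$ be a big open subset of $\Aff^m_k$, with any positive weights. Then
every point of $\cP(U)$ is approximable.
\end{lemma}

\begin{proof}
Let $\prod_v\Omega_v$ be a nonempty basic open subset of $\cP(U)$, and put
$\Sigma=\Aff^m_k\setminus U$. Take any $x\in U(k)$, and let $S$ be the finite
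set of places $v\ne v_0$ with $x\notin\Omega_v$. The set $\Gm\cdot(\Sigma-x)$
has dimension less than $m$. By weak approximation there is $c\in k^m$ outside
it such that $c\in\Omega_{v_0}$ and $x+c\in\Omega_v$ for $v\in S$. Then
$h(s)=x+s\cdot c$ defines a morphism $\Aff^1_k\to U$.

The set of $s\in\A_k^{v_0}$ with $h(s)\in\prod_{v\ne v_0}\Omega_v$ is open, and
it contains the adele equal to $1$ on $S$ and to $0$ elsewhere. Since $k$ is
dense in $\A_k^{v_0}$ and discrete in $\A_k$, this set contains elements
$s\in k$ with $|s|_{v_0}$ arbitrarily large. When $|s|_{v_0}$ is large, the
point $s^{-1}\cdot h(s)=s^{-1}\cdot x+c$ lies in $\Omega_{v_0}$. Hence
$s^{-1}*h(s)\in\prod_v\Omega_v$.
\end{proof}

The next lemma is the first step of the easy fibration method, as in
\cite[Proposition 3.1]{CTX}.

\begin{lemma}\label{lem:fib}
Let $B$ be a big open subset of a cone such that every point of $B(\A_k)$ is
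approximable. Let $\rho:Y\to B$ be smooth and surjective with geometrically
integral fibers, and let $B'\subset B$ be dense and open. Then the points
$y\in Y(\A_k)$ with $\rho(y)=t*b$ for some $t\in k_{v_0}^*$ and $b\in B'(k)$
are dense in $Y(\A_k)$.
\end{lemma}

\begin{proof}
Let $\Omega\subset Y(\A_k)$ be nonempty and open. By \ref{F:dense} we may
shrink $\Omega$ so that, at one place other than $v_0$, its points lie over
$B'$. By \ref{F:open} the set $\rho(\Omega)$ is open. It therefore contains a
point $t*b$ with $b\in B(k)$, and necessarily $b\in B'(k)$.
\end{proof}

We turn to quadrics, for which the reader may compare \cite[Lemma 6.4]{HWW}. A
\emph{quadric cone of rank $m$} is the zero locus in $\Aff^m_k$ of a
nondegenerate quadratic form. The following proof is a model for that of the
main theorem.

\begin{lemma}\label{lem:five}
Let $U$ be a big open subset of a quadric cone $C$ of rank $m\ge5$. Then every
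$z\in\cP(U)$ with $z_{v_0}\ne0$ is approximable.
\end{lemma}

\begin{proof}
If such a $z$ exists, the form is isotropic by the Hasse--Minkowski theorem, so
$C(k)$ is Zariski dense. Choose $e\in U(k)$ and coordinates $(\alpha,\beta,y)$
in which $e=(1,0,0)$ and $C$ is given by $\alpha\beta=g(y)$. The form $g$ has
rank $m-2\ge3$. So the fibers of $\beta:C\to\Aff^1_k$ are geometrically
integral divisors, smooth outside the line $L$ spanned by $e$, and they all
meet $U\setminus L$. By \ref{F:dense} and Lemmas \ref{lem:affine} and
\ref{lem:fib}, applied to $\beta:U\setminus L\to\Aff^1_k$, it suffices to treat
points $z$ with $\beta(z)=t*b$, where $b\in k^*$. Such a point equals
$t*\varphi(1,y)$ for an adelic vector $y$, where
\[
\varphi:\Aff^{m-1}_k\to C,\qquad \varphi(u,y)=\bigl(g(y)/b,\ u^2b,\ uy\bigr).
\]
On $u\ne0$ the map $\varphi$ has finite fibers. It sends the divisor $u=0$ onto
$L$, which meets $U$. Hence $\varphi^{-1}(U)$ is big, and
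Lemma~\ref{lem:affine} applies.
\end{proof}

Now let $C$ be a quadric cone of rank $4$, given by an isotropic form of
determinant $d$. Put $K=k[\theta]/(\theta^2-d)$, with conjugation $\sigma$ and
norm $N$. In suitable coordinates $C$ is $\alpha\beta=N(c)$, with
$c\in R_{K/k}\Aff^1$. Define
\[
\varphi:R_{K/k}\Aff^2\to C,\qquad
\varphi(\zeta_1,\zeta_2)=(N\zeta_1,\ N\zeta_2,\ \zeta_1\zeta_2^\sigma).
\]
The map $(\gamma,\zeta)\mapsto\gamma\varphi(\zeta)$ makes
$\Gm\times R_{K/k}(\Aff^2\setminus0)$ a torsor over $C\setminus0$ under
$R_{K/k}\Gm$, where $\lambda$ acts by
$(\gamma,\zeta)\mapsto(\gamma/N\lambda,\lambda\zeta)$. Indeed, over $\kbar$
this map writes a $2\times2$ matrix of rank one as a scalar times a column
times a row. By Hilbert's Theorem 90 it is surjective on local points and on
adelic points. For a nonzero point $z=\gamma\varphi(\zeta)$ of $C(k_v)$, put
$\epsilon_v(z)=(d,\gamma)_v$. This function is well defined and locally
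constant, and
\begin{equation}\label{eq:eps}
\epsilon_v(sz)=(d,s)_v\,\epsilon_v(z)\ \text{ for }s\in k_v^*,\qquad
\epsilon_v(z)=(d,\alpha(z))_v\ \text{ if }\alpha(z)\ne0.
\end{equation}

\begin{lemma}\label{lem:four}
Let $U$ be a big open subset of this cone $C$. Then every $z\in\cP(U)$ with
$z_{v_0}\ne0$ and $\prod_v\epsilon_v(z_v)=1$ is approximable.
\end{lemma}

\begin{proof}
Write $z=\gamma\varphi(\zeta)$ with $\gamma$ an idele and $\zeta$ adelic. By
class field theory the hypothesis means that $\gamma\in k^*N(\A_K^*)$. After
rescaling $\zeta$ we may thus assume $\gamma\in k^*$. The map $\gamma\varphi$
is flat on the big open subset $R_{K/k}(\Aff^2\setminus0)$ of
$R_{K/k}\Aff^2\simeq\Aff^4_k$. Hence $(\gamma\varphi)^{-1}(U)$ is big, and
Lemma~\ref{lem:affine} applies.
\end{proof}

\section{Proof of the main theorem}

We keep the notation of Theorem~\ref{thm:main}, and let $Q_1,Q_2$ be quadratic
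forms defining $V$. They generate its homogeneous ideal. The cone $\tV$ has
dimension $n-1$, and the closed subset $\Sigma=\tV\setminus\tU$ has dimension
at most $n-3$. We quote three results.
\begin{enumerate}[label=(F\arabic*),start=3]
\item\label{F:unirat} If $V^{\sm}(k)\ne\varnothing$, then $V(k)$ is Zariski
dense in $V$ \cite[Proposition 2.3]{CTSSD}. This also follows from
\cite[Theorem 3.11]{CTSSD} and \cite[Th\'eor\`eme 1]{CTSk}.
\item\label{F:hasse} If $n\ge7$, the smooth proper models of $V$ satisfy the
Hasse principle. See \cite[Theorem 10.1]{CTSSD} for $n\ge8$, and
\cite[Theorem 1]{HB} and \cite[Th\'eor\`eme 3.8]{Mol} for $n=7$.
\item\label{F:descent} Let $Y$ be smooth and geometrically integral, with
$\kbar[Y]^*=\kbar^*$ and $\Pic\overline Y$ free of finite rank. Every point of
$Y(\A_k)^{\Br_1}$ lifts to an adelic point of some universal torsor over $Y$
\cite[Theorem 6.1.2]{Sko01}. A universal torsor $\cT$ satisfies
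$\kbar[\cT]^*=\kbar^*$ and $\Pic\overline\cT=0$ \cite[\S2.1]{CTS}.
\end{enumerate}
We use \ref{F:hasse} only to find a rational point in case (iii), and
\ref{F:descent} only for $n=5$.

\begin{thm}\label{thm:approx}
Assume $V^{\sm}(k)\ne\varnothing$. If $n\ge6$, every point of $\tU(\A_k)$ is
approximable. If $n=5$, every point of $\tU(\A_k)^{\Br_1}$ is approximable.
\end{thm}

We begin with some linear algebra. For (a), compare \cite[Lemma 1.14]{CTSSD}
and \cite[Lemma 3.4]{WXZ}. An argument like that for (b) appears, with $n=7$,
in \cite[\S2]{Mol}.

\begin{lemma}\label{lem:coord}
Assume $V^{\sm}(k)\ne\varnothing$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item Every nonzero form in the pencil spanned by $Q_1,Q_2$ over $\kbar$ has
rank at least $n-1$, and the general one is nondegenerate.
\item One can choose $Q_1,Q_2$ and coordinates $(x_0,x_1,x_2,y)$, with
$y=(x_3,\dots,x_n)$, such that $p=(1,0,\dots,0)$ lies in $\tU$,
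\[
Q_i=x_0x_i-R_i(x_1,x_2,y)\qquad(i=1,2),
\]
the forms $q_i(y)=R_i(0,0,y)$ are linearly independent, and $q_1$ is
nondegenerate.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A point of $V$ in the kernel of a nonzero form of the pencil is singular. A
kernel of dimension at least $3$ would thus give infinitely many singular
points. Suppose that all the forms are degenerate, and let $M_i$ be the
symmetric matrix of $Q_i$. Then $(M_1+tM_2)e(t)=0$ for some nonzero
$e(t)\in k[t]^{n+1}$. Differentiating and pairing with $e(t)$ gives
$Q_2(e(t))=0$, and hence $Q_1(e(t))=0$. So $[e(t)]$ is a singular point of $V$,
and therefore does not depend on $t$. It then lies in the kernels of both $M_1$
and $M_2$, so $V$ is conical, a contradiction.

(b) Take $Q_1$ nondegenerate, and write $Q_1(x)=\langle x,x\rangle$ and
$Q_2(x)=\langle\Theta x,x\rangle$ with $\Theta$ self-adjoint. By (a), the
eigenspaces of $\Theta$ over $\kbar$ have dimension at most $2$. As $n+1>4$, no
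quadratic polynomial kills $\Theta$. So the form
$Q_1(\Theta x)=\langle\Theta^2x,x\rangle$ is not in the pencil, and does not
vanish on $V$. Also, $V$ lies in no hyperplane. By \ref{F:unirat} there is
therefore $p\in\tU(k)$ which satisfies $Q_1(\Theta p)\ne0$ and is orthogonal to
no eigenspace of $\Theta$.

The tangent space to $\tV$ at $p$ is $T=\{p,\Theta p\}^\perp$. It contains $p$
but not $\Theta p$, so $T\cap T^\perp=kp$ and $Q_1$ is nondegenerate on $T/kp$.
If $Q_2-\lambda Q_1$ vanished on $T$, then $\Theta-\lambda$ would map $T$ into
the plane $T^\perp$, with kernel of dimension at least $n-3\ge2$. Then
$T\subset p^\perp$ would contain a whole eigenspace, which is excluded.
Finally, choose coordinates with $p=(1,0,\dots,0)$ in which $x_1,x_2$ are the
differentials of $Q_1,Q_2$ at $p$. Then $Q_i$ has the required shape, and
$-q_i$ is the form it induces on $T/kp$.
\end{proof}

Fix such coordinates, and let $\pi=(x_1,x_2):\tV\to\Aff^2_k$. For
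$a=(a_1,a_2)\ne0$, define a quadratic form in $n-1$ variables by
\[
F_a(u,y)=a_2R_1(ua,y)-a_1R_2(ua,y).
\]
Eliminating $x_0$ identifies $\pi$, over $\Aff^2_k\setminus0$, with the family
of affine quadrics $F_a(1,y)=0$. The form
\[
a_1Q_2-a_2Q_1=x_0(a_1x_2-a_2x_1)+a_2R_1-a_1R_2
\]
is the orthogonal sum of a hyperbolic plane and $F_a$. So $F_a$ has rank at
least $n-3$, and its determinant is, up to a nonzero square, the value at $a$
of the nonzero binary form
\[
\Delta(a)=-\det(a_1Q_2-a_2Q_1).
\]
Moreover $u$ does not divide $F_a$, since $F_a(0,y)=a_2q_1-a_1q_2\ne0$. Hence
the family is flat, and a geometric fiber $\pi^{-1}(a)$ with $a\neq0$ is
integral of dimension $n-3$ unless $F_a$ has rank $2$. In that case $n=5$, and
the fiber is a union of two distinct planes.

Let $X$ be the open subset of $\tU\setminus\pi^{-1}(0)$ on which $\pi$ is
smooth, and put $X_a=X\cap\pi^{-1}(a)$. Since $\dim\Sigma\le n-3$, the set
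$X_a$ is dense in $\pi^{-1}(a)$ for all but finitely many $a$. In particular
$\pi(X)$ is big in $\Aff^2_k$.

\begin{lemma}\label{lem:key}
For general $a\in k^2$, the equation $F_a=0$ defines a quadric cone $C_a$ of
rank $n-1$, and the preimage $U_a$ of $\tU$ under the morphism
\[
\psi_a:C_a\to\tV,\qquad \psi_a(u,y)=\bigl(R_1(ua,y)/a_1,\ u^2a,\ uy\bigr)
\]
is big in $C_a$.
\end{lemma}

\begin{proof}
The map lands in $\tV$ because $Q_1\circ\psi_a=0$ and
$Q_2\circ\psi_a=u^2F_a/a_1$. For general $a$ we have $a_1\ne0$, and the forms
$F_a$ and $a_2q_1-a_1q_2$ are nondegenerate. The sets $\pi^{-1}(\Gm a)$ for
different lines $\Gm a$ are disjoint, so for general $a$ we also have
$\dim(\Sigma\cap\pi^{-1}(\Gm a))\le n-4$.

On $u\ne0$, the map $\psi_a$ has finite fibers and takes values in
$\pi^{-1}(\Gm a)$. This part of $\psi_a^{-1}(\Sigma)$ thus has dimension at
most $n-4=\dim C_a-2$. The divisor $u=0$ is the geometrically irreducible cone
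$a_2q_1=a_1q_2$, on which $q_1$ does not vanish identically. There
$\psi_a(0,y)=(q_1(y)/a_1)\,p$, so the image of this divisor contains $p\in\tU$.
Hence $\psi_a^{-1}(\Sigma)$ has codimension at least $2$. It contains the
vertex of $C_a$, so $U_a$ is smooth.
\end{proof}

On $u=1$, the map $\psi_a$ is the identification of $F_a(1,y)=0$ with
$\pi^{-1}(a)$ made above. So if $x\in X(\A_k)$ satisfies $\pi(x)=t*a$, with
$t\in k_{v_0}^*$ and $a\in k^2$ general, then
\begin{equation}\label{eq:lift}
x=t*\psi_a(z)\quad\text{for a point }z=(1,y)\in\cP(U_a).
\end{equation}
If $z$ is approximable, then so is $x$.

\begin{proof}[Proof of Theorem~\ref{thm:approx} for $n\ge6$]
The smooth morphism $X\to\pi(X)$ has geometrically integral fibers. By
\ref{F:dense} and Lemmas \ref{lem:affine} and \ref{lem:fib}, the points of the
form \eqref{eq:lift} are dense in $\tU(\A_k)$. They are approximable by Lemmas
\ref{lem:key} and \ref{lem:five}.
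\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx} for $n=5$]
Now some fibers of $\pi$ may be reducible, and $C_a$ has rank $4$. Steps 1
and~2 deal with the first point, and Step 3 with the second.

\smallskip\noindent\emph{Step 1: descent.}
The set $X$ is big in $\tV$. Indeed, $\pi^{-1}(0)$ is given by
$x_1=x_2=q_1=q_2=0$ and has dimension $2$, while the other singular fibers are
reduced and lie over $\Delta=0$.

Let $\ell_1,\dots,\ell_r$ be linear forms over $\kbar$, permuted by the Galois
group, which define the lines in $\Aff^2$ where $F_a$ has rank $2$. Each
$\ell_i^2$ divides the sextic $\Delta$, so $r\le3$. On $\Xbar$, the divisor of
$\ell_i\circ\pi$ is a sum $D_i^++D_i^-$ of two prime divisors, one for each
plane of the fiber. These $2r$ divisors are pairwise disjoint, by the
definition of $X$. Every other irreducible curve in $\Aff^2_\kbar$ pulls back
to a prime principal divisor.

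The generic fiber $X_\eta$ of $\Xbar\to\Aff^2_\kbar$ is a smooth projective
quadric surface of determinant $\Delta$ over $\kbar(a_1,a_2)$, minus the smooth
conic $u=0$ and a finite set. The projective surface has a rational point,
given by a common zero of $q_1$ and $q_2$. So $\Pic X_\eta$ is freely generated
by a line if $\Delta$ is a square in $\kbar[a_1,a_2]$, and is zero otherwise.
We call these the \emph{square case} and the \emph{non-square case}. The
invertible functions on $X_\eta$ are the elements of $\kbar(a_1,a_2)^*$. It
follows that $\kbar[X]^*=\kbar^*$ and that the sequence
\begin{equation}\label{eq:pic}
0\to\textstyle\bigoplus_{i=1}^r\ZZ D_i^+\to\Pic\Xbar\to\Pic X_\eta\to0
\end{equation}
is exact. As $X$ is big in $\tU$, we can apply \ref{F:descent} to $\tU$. In
view of \ref{F:dense}, it remains to show that the points of $f(\cT(\A_k))$ are
approximable in $\cP(\tU)$, for every universal torsor $f:\cT\to X$.

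\smallskip\noindent\emph{Step 2: a fibration of $\cT$ with integral fibers.}
Let $\cL_i\subset\Xbar\times\Aff^2$ consist of the triples $(x,w_i^+,w_i^-)$
such that
\[
w_i^+w_i^-=\ell_i(\pi(x)),\qquad w_i^+\ne0\text{ if }x\notin D_i^+,\qquad
w_i^-\ne0\text{ if }x\notin D_i^-.
\]
This is a $\Gm$-torsor over $\Xbar$, trivialized by $w_i^+$ outside $D_i^+$ and
by $1/w_i^-$ outside $D_i^-$. Its transition function is $\ell_i\circ\pi$, so
its class is $\pm[D_i^+]$. In the square case, let $\cL\to\Xbar$ be the
$\Gm$-torsor attached to the closure of a line of $X_\eta$. In the non-square
case put $\cL=\Xbar$. By \eqref{eq:pic},
\[
\overline\cT\simeq\cL\times_{\Xbar}\cL_1\times_{\Xbar}\dots\times_{\Xbar}\cL_r .
\]
The function $w_i^\pm$ on $\overline\cT$ has divisor $f^*D_i^\pm$, which
determines it up to a constant. By Hilbert's Theorem 90 we can rescale these
$2r$ functions so that the Galois group permutes them. Together with
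$a=\pi\circ f$ they then define a $k$-morphism $\rho:\cT\to W$, where $W$ is
given by equations
\[
\ell_i(a)=b_i\,w_i^+w_i^-\qquad(1\le i\le r),\qquad b_i\in\kbar^*,
\]
in the product of $\Aff^2_k$ with the affine $k$-space whose coordinates
$w_i^\pm$ are permuted in the same way. Give $a$ weight $2$ and the $w_i^\pm$
weight $1$. Solving for the $\ell_i(a)$ shows that $W$ is an affine space with
positive weights if $r\le2$, and a quadric cone of rank $6$ if $r=3$.

By construction $\overline\cT$ is open in $\cL\times_{\Aff^2}\overline W$, so
$\rho$ is smooth. Its fiber $\cT_w$ over a geometric point $w=(a,(w_i^\pm))$ is
\begin{itemize}
\item the restriction of $\cL$ to $X_a$, if none of the $w_i^\pm$ vanishes;
\item the restriction of $\cL$ to $X_a\cap D_i^\pm$, if $w_i^\pm$ alone
vanishes;
\item empty, if two of them vanish.
\end{itemize}
So the nonempty geometric fibers are integral. The fiber is empty only if two
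of the $w_i^\pm$ vanish or $a$ lies in a fixed finite set. This locus has
dimension at most $r=\dim W-2$, so $\rho(\cT)$ is big in $W$.

By Lemmas \ref{lem:affine}, \ref{lem:fib} and \ref{lem:five}, every nonempty
open subset of $\cT(\A_k)$ contains a point $\tau$ such that $\rho(\tau)$ is a
$k_{v_0}^*$-translate of a general $w\in W(k)$. Let $a\in k^2$ be the image of
$w$. Then $x=f(\tau)$ has the form $t*\psi_a(z)$ of \eqref{eq:lift}. The form
$F_a$ is isotropic by the Hasse--Minkowski theorem, so we may use
Lemma~\ref{lem:four} and its notation, with $d=\Delta(a)$.

\smallskip\noindent\emph{Step 3: the product of Hilbert symbols.}
Consider first the square case. As $w$ is general, $X_a$ is a smooth quadric
surface minus a smooth conic and a finite set, and
$\overline\cT_w\to\Xbar_a$ is the $\Gm$-torsor attached to a line. The line
freely generates $\Pic\Xbar_a$, so this torsor is universal. Hence
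$\kbar[\cT_w]^*=\kbar^*$ and $\Pic\overline\cT_w=0$, and so
$\Pic(\cT_w\times_kK)=0$ by Hilbert's Theorem 90. The divisor of $\alpha$ on
$X_a\subset C_a$ is the norm from $K$ of the divisor $\alpha=c=0$. Therefore
$\alpha\circ f=\gamma N(\xi)$ on $\cT_w$, for some $\gamma\in k^*$ and
$\xi\in K[\cT_w]$.

By \eqref{eq:eps} and continuity, $\epsilon_v\circ f$ is identically
$(d,\gamma)_v$ on $\cT_w(k_v)$. Thus $\epsilon_v(z_v)=(d,\gamma)_v$ for all
$v\ne v_0$. The same holds at $v_0$ after rescaling $z_{v_0}$, which does not
affect approximability. By Hilbert reciprocity and Lemma~\ref{lem:four}, the
point $z$ is approximable, and so is $x$. Such points $x$ are dense in
$f(\cT(\A_k))$, which settles this case.

In the non-square case, we arrange that the sign can be changed at one
auxiliary place. Let $\Omega=\prod_v\Omega_v$ be a basic open subset of
$\tU(\A_k)$ which meets $f(\cT(\A_k))$. It suffices to find an approximable
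point in $\Omega$. Let $\Sigma$ be cut out by finitely many polynomials $g_j$
of degree at most $\delta$. For almost all $v$,
\begin{equation}\label{eq:std}
\Omega_v=\{x\in\tV(k_v):\ x\text{ is integral and some }g_j(x)
\text{ is a unit}\}.
\end{equation}
Some factor of $\Delta$ has odd multiplicity, and $\pi\circ f$ is smooth with
big image. So there is a closed point $P\in\cT$ near which
$\Delta\circ\pi\circ f$ is a unit times an odd power of a local coordinate.
Infinitely many places split completely in $k(P)$. Among them choose an odd
finite place $v_1\ne v_0$, with residue field of order greater than
$4\delta+1$, at which the $g_j$ are integral, \eqref{eq:std} holds, and
$f(P)\in\Omega_{v_1}$. Arbitrarily near $P$ there are $k_{v_1}$-points at which
$\Delta\circ\pi\circ f$ has odd valuation. This is an open condition, so in
Step 2 we can choose $\tau$ such that $x\in\Omega$ and $d$ has odd valuation at
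$v_1$.

Choose $j$ such that $g_j(x_{v_1})$ is a unit. The polynomial
$s\mapsto g_j(s^2x_{v_1})$ has nonzero reduction, of degree at most $2\delta$,
and the residue field has more than $2\delta$ non-squares. So there is a
non-square unit $s$ with $s^2x_{v_1}\in\Omega_{v_1}$, and $(d,s)_{v_1}=-1$.
Replacing $z_{v_1}$ by $sz_{v_1}$ keeps $t*\psi_a(z)$ in $\Omega$, and by
\eqref{eq:eps} it changes the sign of $\prod_v\epsilon_v(z_v)$. For one of the
two choices of $z$ this product is $1$, and then $t*\psi_a(z)\in\Omega$ is
approximable by Lemma~\ref{lem:four}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (i) and (ii) are contained in Theorem~\ref{thm:approx}. For (iii) there
is nothing to prove unless $\tU(\A_k)\ne\varnothing$. In that case $V$ has a
rational point by \ref{F:hasse}. If this point is singular, projection from it
makes $V$ birational to a quadric \cite[Proposition 2.1]{CTSSD}. The quadric
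has smooth points over every completion, so its rational points are Zariski
dense. In either case $V^{\sm}(k)\ne\varnothing$, and Theorem~\ref{thm:approx}
applies.
\end{proof}

\begin{remark}
The action of $k_{v_0}^*$ disappears on passing from $\tV\setminus0$ to $V$. So
for $n\ge6$ and $V^{\sm}(k)\ne\varnothing$, Theorem~\ref{thm:approx} also shows
that $V'(k)$ is dense in $V'(\A_k)$, with no place omitted, for every big open
subset $V'\subset V$. A recent preprint of Wei \cite[Theorem 1.1]{Wei26}
extends \ref{F:hasse} to $n=6$. We have not used it, but with it the argument
for (iii) removes the hypothesis $V^{\sm}(k)\ne\varnothing$ from (ii).
\end{remark}

\end{document}
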